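\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\def\K{\mathbb K}
\def\Yd{Y^{\Downarrow}}

\begin{document}

\title{\bf Two characterizations of the parameter array;\\
a short proof by interpolation\footnote{
{\bf 2020 Mathematics Subject Classification}. 05E30, 15A21, 33C45, 33D45.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a field $\K$ and a sequence
$(\theta_i,\theta^*_i,i=0...d;\varphi_j,\phi_j,j=1...d)$ in $\K$,
with the $\theta_i$ distinct, the $\theta^*_i$ distinct, and the
$\varphi_j,\phi_j$ nonzero. A theorem of Terwilliger states that the
following are equivalent:
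(i) the sequence is a parameter array;
(ii) two associated pairs of bidiagonal matrices are simultaneously similar;
(iii) two associated sequences of polynomials agree up to scalar factors.
The original proof rests on the classification of Leonard systems.
We give a short proof that uses only polynomial interpolation.
Each of (ii), (iii) says that two operators on the polynomials of degree
at most $d$ are equal. The axiom PA5 comes from one commutator identity,
and given PA5, the axioms PA3 and PA4 say that the two operators agree at
the points $\theta_d$ and $\theta_0$. A count of roots then shows that they
agree everywhere. The argument is the same for every field and every $d$.
\end{abstract}

\section{Introduction}

This paper concerns the two characterizations of parameter arrays found by
Terwilliger \cite[Theorems 3.2, 4.1]{array}. We begin with the earlier work.
Leonard \cite{Leon} showed that a finite sequence of orthogonal polynomials
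with an orthogonal dual is, in general, of $q$-Racah type. Bannai and Ito
\cite{BanIto} described all the limiting cases.
In \cite{LS99} Terwilliger recast this result as a classification of Leonard
systems, by means of the conditions PA1--PA5 below.
In \cite{split} he characterized Leonard systems through their split
decompositions.
In \cite{array} he combined these two results to characterize parameter
arrays, first by bidiagonal matrices and then by polynomials.
In \cite{notes} he shortened the proof of the classification, and this gives
the simplest earlier route to the characterizations that we know.
That proof occupies \cite[Sections 3--17]{notes}. It involves an
antiautomorphism, normalizing idempotents, split decompositions,
a wrap-around result, a study of recurrent sequences, and the tridiagonal
relations.

\medskip
\noindent
Our aim is to prove the characterizations directly. We assume nothing beyond
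elementary linear algebra and the interpolation formulae of Lagrange and
Newton. In particular, no result from the papers above is used.

\medskip
\noindent
Several of our ingredients have appeared before.
Operators that are bidiagonal in a Newton basis, and their eigenvectors,
are studied by Vinet and Zhedanov \cite{VZ2}. Operators that lower two Newton
bases at once are studied in \cite{lower}, following Bockting-Conrad and
Vidunas. The commutator identity (\ref{eq:comm}), and the idea of bounding
the degree of the polynomial in it, come from Terwilliger's derivation of the
tridiagonal relations \cite{LS99}, \cite{notes}.
Lemma \ref{lem:vartheta} belongs to his theory of recurrent sequences
\cite[Sections 9, 10]{LS99}; we prove it without closed forms.
The principle that a three-point difference operator is controlled by its
action in low degree is used by Vinet and Zhedanov \cite{VZ1} for infinite
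grids; for finite grids they appeal to Leonard's theorem.
The steps that we have not found elsewhere are the reading of PA3, PA4 in
Lemma \ref{lem:ends} and the interpolation argument of Section 5.
These take the place of the construction of a Leonard system.

\medskip
\noindent
The paper runs as follows. In Section 2 we state the theorem and reduce it to
an equality between two operators. Section 3 treats PA3 and PA4, and Section 4
treats PA5. The proof is completed in Section 5, and Section 6 contains some
remarks. Throughout, $\K$ is an arbitrary field and $d\geq 0$ is an integer.

\begin{definition}\label{def:pa}
{\rm \cite[Definition 1.1]{array}}
A sequence $(\theta_i,\theta^*_i,i=0...d;\varphi_j,\phi_j,j=1...d)$ in $\K$
is a {\it parameter array} if it satisfies PA1--PA5 below, where
$$
\vartheta_i=\sum_{h=0}^{i-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}
\qquad\qquad (1\leq i\leq d).
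$$
\begin{description}
\item[(PA1)] $\theta_i\neq\theta_j$ and $\theta^*_i\neq\theta^*_j$
\quad $(0\leq i<j\leq d)$.
\item[(PA2)] $\varphi_i\neq0$ and $\phi_i\neq0$ \quad $(1\leq i\leq d)$.
\item[(PA3)] $\varphi_i=\phi_1\vartheta_i+
(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)$ \quad $(1\leq i\leq d)$.
\item[(PA4)] $\phi_i=\varphi_1\vartheta_i+
(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0)$ \quad $(1\leq i\leq d)$.
\item[(PA5)] All the ratios
\begin{equation}\label{eq:ratio}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
\qquad\qquad(2\leq i\leq d-1)
\end{equation}
have the same value.
\end{description}
\end{definition}

\section{Parameter arrays, matrices, and polynomials}

Here we state the theorem and translate two of its conditions into the
language of operators. The following notation is in force from now on.

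\begin{definition}\label{def:setup}
Fix a sequence $(\theta_i,\theta^*_i,i=0...d;\varphi_j,\phi_j,j=1...d)$ in
$\K$ that satisfies PA1, PA2. Define $A,B,A^*,B^*\in{\rm Mat}_{d+1}(\K)$ by
\begin{gather*}
A_{ii}=\theta_i,\qquad B_{ii}=\theta_{d-i},\qquad
A^*_{ii}=B^*_{ii}=\theta^*_i\qquad(0\leq i\leq d),\\
A_{i,i-1}=B_{i,i-1}=1,\qquad A^*_{i-1,i}=\varphi_i,\qquad
B^*_{i-1,i}=\phi_i\qquad(1\leq i\leq d),
\end{gather*}
the remaining entries being $0$. For $0\leq i\leq d$ define polynomials in
$\K[\lambda]$ by
\begin{gather*}
\tau_i=\prod_{h=0}^{i-1}(\lambda-\theta_h),\qquad
\eta_i=\prod_{h=0}^{i-1}(\lambda-\theta_{d-h}),\qquad
\tau^*_i=\prod_{h=0}^{i-1}(\lambda-\theta^*_h),\\
f_i=\sum_{n=0}^i\frac{\tau^*_n(\theta^*_i)}{\varphi_1\varphi_2\cdots\varphi_n}
\,\tau_n,\qquad\qquad
f^\Downarrow_i=\sum_{n=0}^i\frac{\tau^*_n(\theta^*_i)}{\phi_1\phi_2\cdots\phi_n}
\,\eta_n.
\end{gather*}
\end{definition}

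\begin{theorem}\label{thm:main}
{\rm \cite[Theorems 3.2, 4.1]{array}}
In the setting of Definition \ref{def:setup}, conditions (i)--(iii) are
equivalent.
\begin{enumerate}
\item PA3--PA5 hold.
\item Some invertible $G\in{\rm Mat}_{d+1}(\K)$ satisfies
$G^{-1}AG=B$ and $G^{-1}A^*G=B^*$.
\item $f_i$ is a scalar multiple of $f^\Downarrow_i$ for $0\leq i\leq d$.
\end{enumerate}
\end{theorem}

\noindent
For $d=0$ all three conditions hold, so we assume $d\geq1$.
Let $V$ be the space of polynomials in $\K[\lambda]$ of degree at most $d$.
An element of $V$ is determined by its values at $\theta_0,\ldots,\theta_d$,
and these values can be prescribed freely. Both $\{\tau_i\}_{i=0}^d$ and
$\{\eta_i\}_{i=0}^d$ are bases of $V$.

\begin{definition}\label{def:ops}
Define linear maps $X,Y,\Yd:V\to V$ by
\begin{align*}
(Xf)(\theta_k)&=\theta_kf(\theta_k) &&(f\in V,\ 0\leq k\leq d),\\
Y\tau_i&=\theta^*_i\tau_i+\varphi_i\tau_{i-1} &&(0\leq i\leq d),\\
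\Yd\eta_i&=\theta^*_i\eta_i+\phi_i\eta_{i-1} &&(0\leq i\leq d),
\end{align*}
where the last terms are omitted for $i=0$.
\end{definition}

\noindent
Note that $Xf=\lambda f$ if $\deg f<d$. The matrices $A,A^*$ represent $X,Y$
in the basis $\{\tau_i\}$, and $B,B^*$ represent $X,\Yd$ in the basis
$\{\eta_i\}$. Neither $Y$ nor $\Yd$ raises degrees, and on a polynomial of
degree $n$ each multiplies the coefficient of $\lambda^n$ by $\theta^*_n$.
So each has the eigenvalues $\theta^*_0,\ldots,\theta^*_d$, with eigenspaces
of dimension one.

\begin{lemma}\label{lem:reduce}
Each of the conditions (ii), (iii) in Theorem \ref{thm:main} is equivalent to
$Y=\Yd$.
\end{lemma}
\begin{proof}
To a matrix $G$ associate the linear map $\Gamma:V\to V$,
$\eta_j\mapsto\sum_iG_{ij}\tau_i$. Then (ii) says that some invertible $\Gamma$
satisfies $X\Gamma=\Gamma X$ and $Y\Gamma=\Gamma\Yd$.
If $Y=\Yd$, take $\Gamma=I$. Conversely, let $\Gamma$ be given. From
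$Y\Gamma1=\Gamma\Yd1=\theta^*_0\Gamma1$ we see that $\Gamma1$ is a constant $c$.
Then $\Gamma\lambda^n=\Gamma X^n1=X^nc=c\lambda^n$ for $0\leq n\leq d$.
So $\Gamma=cI$ with $c\neq0$, and $Y=\Yd$.

As for (iii), the coefficients $c_n$ of $f_i$ in the basis $\{\tau_n\}$ satisfy
$c_0=1$ and $\varphi_{n+1}c_{n+1}=(\theta^*_i-\theta^*_n)c_n$ for $0\leq n<i$.
Hence $f_i$ spans the $\theta^*_i$-eigenspace of $Y$. Likewise
$f^\Downarrow_i$ spans the $\theta^*_i$-eigenspace of $\Yd$. So (iii) says
that these eigenspaces coincide for every $i$, that is, $Y=\Yd$.
\end{proof}

\section{The conditions PA3, PA4 and the endpoints}

We next show that PA3, PA4 compare $Y$ and $\Yd$ at the points
$\theta_d,\theta_0$. As in \cite{LS99}, call $\{\theta_i\}$ {\it recurrent}
if the first ratio in (\ref{eq:ratio}) does not depend on $i$. This is
automatic for $d\leq3$. We use divided differences, given for distinct
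arguments by $f[x_0]=f(x_0)$ and
$$
f[x_0,\ldots,x_n]=\frac{f[x_1,\ldots,x_n]-f[x_0,\ldots,x_{n-1}]}{x_n-x_0}.
$$
For all $f\in V$,
\begin{align}
(Yf)(\theta_0)&=\theta^*_0f(\theta_0)+\varphi_1f[\theta_0,\theta_1],
\label{eq:end0}\\
(\Yd f)(\theta_d)&=\theta^*_0f(\theta_d)+\phi_1f[\theta_{d-1},\theta_d].
\label{eq:endd}
\end{align}
Indeed, for $f=\tau_i$ both sides of (\ref{eq:end0}) equal $\theta^*_0$,
$\varphi_1$, or $0$, according as $i=0$, $i=1$, or $i\geq2$.
One checks (\ref{eq:endd}) in the same way with $f=\eta_i$.

\begin{lemma}\label{lem:vartheta}
If $\{\theta_i\}$ is recurrent, then
\begin{equation}\label{eq:vartheta}
(\theta_d-\theta_{i-1})(\vartheta_{i+1}-1)=(\theta_{d-1}-\theta_i)\vartheta_i
\qquad\qquad(1\leq i\leq d-1).
\end{equation}
\end{lemma}
\begin{proof}
For $0\leq n\leq d-2$ we claim that
$$
r_n(a)=\frac{\theta_a-\theta_{a+n}}{\theta_{a-1}-\theta_{a+n+1}}
\qquad\qquad(1\leq a\leq d-1-n)
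$$
does not depend on $a$. This is clear for $n=0$, and it is the hypothesis for
$n=1$. Let $n\geq2$, and write $\beta+1$ for the first ratio in
(\ref{eq:ratio}). Clearing denominators there, we see that
$\theta_{h-1}-\beta\theta_h+\theta_{h+1}$ is the same for all
$1\leq h\leq d-1$. Equate the values at $h=a$ and $h=a+n$, and divide by
$\theta_a-\theta_{a+n}$. The result is $r_n(a)^{-1}+r_{n-2}(a+1)=\beta$,
so the claim follows by induction.

Now take $n=d-1-i$. The numerators of $r_n(1),\ldots,r_n(i)$ have sum
$(\theta_0-\theta_d)(\vartheta_{i+1}-1)$, and the denominators have sum
$(\theta_0-\theta_d)\vartheta_i$. Since these fractions are equal, we get
$\vartheta_{i+1}-1=r_n(i)\vartheta_i$, which is (\ref{eq:vartheta}).
\end{proof}

\begin{lemma}\label{lem:ends}
If $\{\theta_i\}$ is recurrent, then the following hold.
\begin{enumerate}
\item PA3 is equivalent to $(Yf)(\theta_d)=(\Yd f)(\theta_d)$ for all $f\in V$.
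\item PA4 is equivalent to $(Yf)(\theta_0)=(\Yd f)(\theta_0)$ for all $f\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that
$\tau_i[\theta_{d-1},\theta_d]=\vartheta_i\tau_{i-1}(\theta_d)$ for
$1\leq i\leq d$. For $i=1$ both sides are $1$. If it holds for some $i<d$,
then $\tau_{i+1}=(\lambda-\theta_i)\tau_i$ and (\ref{eq:vartheta}) give
\begin{align*}
\tau_{i+1}[\theta_{d-1},\theta_d]
&=\tau_i(\theta_d)+(\theta_{d-1}-\theta_i)\,\tau_i[\theta_{d-1},\theta_d]\\
&=\tau_i(\theta_d)+(\vartheta_{i+1}-1)(\theta_d-\theta_{i-1})\tau_{i-1}(\theta_d)
=\vartheta_{i+1}\tau_i(\theta_d).
\end{align*}
This completes the induction. Now by (\ref{eq:endd}), for $1\leq i\leq d$,
$$
(Y\tau_i-\Yd\tau_i)(\theta_d)=\tau_{i-1}(\theta_d)
\bigl(\varphi_i-\phi_1\vartheta_i-
(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)\bigr).
$$
Since $\tau_{i-1}(\theta_d)\neq0$ and $Y\tau_0=\Yd\tau_0$, assertion (i) follows.

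\noindent
(ii) Replace each $\theta_i$ by $\theta_{d-i}$ and exchange $\varphi_j$ with
$\phi_j$. This preserves recurrence and each $\vartheta_i$. It exchanges $Y$
with $\Yd$ and PA3 with PA4. Now apply (i).
\end{proof}

\section{The condition PA5 and tridiagonal operators}

We now encode the recurrence of $\{\theta_i\}$ in a single polynomial.

\begin{definition}\label{def:P}
Let $P$ be the element of $V$ such that $P(\theta_0)=0$ and
$$
P(\theta_i)-P(\theta_{i-1})=\theta_{i-1}\theta_i(\theta_i-\theta_{i-1})
\qquad\qquad(1\leq i\leq d).
$$
Let $\alpha$ be the coefficient of $\lambda^3$ in $P$.
\end{definition}

\begin{lemma}\label{lem:cubic}
Let $d\geq3$. Then $\{\theta_i\}$ is recurrent if and only if $\deg P\leq3$.
In this case $\alpha\neq0$, and the first ratio in (\ref{eq:ratio}) equals
$\alpha^{-1}$.
\end{lemma}
\begin{proof}
From $P[\theta_{i-1},\theta_i]=\theta_{i-1}\theta_i$ we get
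$P[\theta_{i-1},\theta_i,\theta_{i+1}]=\theta_i$, and then
$$
P[\theta_{i-2},\theta_{i-1},\theta_i,\theta_{i+1}]=
\frac{\theta_{i-1}-\theta_i}{\theta_{i-2}-\theta_{i+1}}\neq0
\qquad\qquad(2\leq i\leq d-1).
$$
If $\deg P\leq3$, these third differences all equal $\alpha$. Conversely, if
they are all equal, then $P[\theta_0,\ldots,\theta_n]=0$ for $4\leq n\leq d$.
So $\deg P\leq3$ by Newton's formula
$P=\sum_{n=0}^dP[\theta_0,\ldots,\theta_n]\tau_n$.
\end{proof}

\noindent
Let $e_0,\ldots,e_d$ be the Lagrange basis of $V$, so that
$e_h(\theta_k)=\delta_{hk}$. In this basis a linear map $L:V\to V$ has
entries $L_{kh}=(Le_h)(\theta_k)$, and $X$ is diagonal with $X_{kk}=\theta_k$.
We call $L$ {\it tridiagonal} if $L_{kh}=0$ for $|k-h|>1$. Equivalently, for
each $k$ the value $(Lf)(\theta_k)$ depends only on those $f(\theta_h)$ with
$|k-h|\leq1$. Every tridiagonal $L$ satisfies
\begin{equation}\label{eq:comm}
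P(X)L-LP(X)=X^2LX-XLX^2.
\end{equation}
Indeed, the $(k,h)$-entries of the two sides are
$(P(\theta_k)-P(\theta_h))L_{kh}$ and
$\theta_k\theta_h(\theta_k-\theta_h)L_{kh}$. These agree for $|k-h|\leq1$ by
Definition \ref{def:P}, and they vanish otherwise.

\begin{lemma}\label{lem:degree}
Let $d\geq3$ and let $\{\theta_i\}$ be recurrent. Suppose $L$ is tridiagonal
and $\deg L\lambda^n\leq n$ for $n=0,1,2$. Then $\deg L\lambda^n\leq n$ for
$0\leq n\leq d$. Moreover the coefficient $a_n$ of $\lambda^n$ in $L\lambda^n$
satisfies
\begin{equation}\label{eq:lead}
\alpha(a_n-a_{n+3})=a_{n+1}-a_{n+2}\qquad\qquad(0\leq n\leq d-3).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cubic}, $P$ has degree $3$ and leading coefficient $\alpha$.
Let $0\leq n\leq d-3$, and assume by induction that $\deg L\lambda^m\leq m$ for
$m\leq n+2$. Applying (\ref{eq:comm}) to $\lambda^n$ gives
$$
L(P\lambda^n)=P\cdot L\lambda^n-\lambda^2\cdot L\lambda^{n+1}
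+\lambda\cdot L\lambda^{n+2}.
$$
The right side has degree at most $n+3$. The left side is
$\alpha L\lambda^{n+3}$ plus a polynomial of degree at most $n+2$. Hence
$\deg L\lambda^{n+3}\leq n+3$, and the coefficients of $\lambda^{n+3}$ yield
(\ref{eq:lead}).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:reduce}, Theorem \ref{thm:main} is a consequence of the
following result.

\begin{theorem}\label{thm:ops}
With reference to Definitions \ref{def:setup} and \ref{def:ops}, we have
$Y=\Yd$ if and only if PA3--PA5 hold.
\end{theorem}
\begin{proof}
$(\Rightarrow)$
For $0\leq h\leq d$ the polynomial $e_h$ is divisible by $\tau_h$, so it lies
in the span of $\tau_h,\ldots,\tau_d$. Therefore $Ye_h$ vanishes at $\theta_k$
for $k\leq h-2$. Likewise $e_h$ lies in the span of $\eta_{d-h},\ldots,\eta_d$,
so $\Yd e_h$ vanishes at $\theta_k$ for $k\geq h+2$. Since $Y=\Yd$, the map $Y$
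is tridiagonal.

We show PA5. It is vacuous for $d\leq2$, so let $d\geq3$. Take $L=Y$ in
(\ref{eq:comm}) and apply both sides to $1$:
$$
\theta^*_0P-YP=\lambda^2\cdot Y\lambda-\lambda\cdot Y\lambda^2.
$$
The right side has degree at most $3$. If $P$ had degree $m>3$, the left side
would have degree $m$, because $\theta^*_m\neq\theta^*_0$. So $\deg P\leq3$.
By Lemma \ref{lem:cubic} the first ratio in (\ref{eq:ratio}) is always
$\alpha^{-1}$. By Lemma \ref{lem:degree} with $L=Y$ and $a_n=\theta^*_n$, so
is the second. This proves PA5. Now PA3 and PA4 hold by Lemma \ref{lem:ends}.

\medskip
\noindent
$(\Leftarrow)$
We construct a tridiagonal map $L$ and show that it equals both $Y$ and $\Yd$.
For $f\in V$ define $Lf\in V$ by its values, as follows. At the endpoints put
\begin{equation}\label{eq:Lends}
(Lf)(\theta_k)=(Yf)(\theta_k)=(\Yd f)(\theta_k)\qquad\qquad(k=0,d);
\end{equation}
the second equality holds by Lemma \ref{lem:ends}. For $0<k<d$ put
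$$
(Lf)(\theta_k)=(Yf^{(k)})(\theta_k),
$$
where $f^{(k)}$ is the polynomial of degree at most $2$ that agrees with $f$ at
$\theta_{k-1},\theta_k,\theta_{k+1}$. The map $L$ is linear. It is tridiagonal,
by construction at the interior points and by (\ref{eq:end0}), (\ref{eq:endd})
at the endpoints. Also $Lf=Yf$ whenever $\deg f\leq2$.

We claim that
\begin{equation}\label{eq:same}
\deg(L\lambda^n-\theta^*_n\lambda^n)<n\qquad\qquad(0\leq n\leq d),
\end{equation}
where $\deg 0=-\infty$. For $n\leq2$ this holds because $L\lambda^n=Y\lambda^n$.
If $d\geq3$, then Lemma \ref{lem:degree} applies to $L$. By PA5 and Lemma
\ref{lem:cubic}, the sequence $\{\theta^*_n\}$ satisfies the same recurrence
(\ref{eq:lead}) as $\{a_n\}$. The two sequences agree for $n=0,1,2$, and
$\alpha\neq0$, so they agree for all $n$. This proves (\ref{eq:same}).

Now let $1\leq i\leq d$. By (\ref{eq:same}) the polynomial $(L-Y)\tau_i$ has
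degree less than $i$. It vanishes at $\theta_0,\ldots,\theta_{i-2}$, since $L$
is tridiagonal and $Y\tau_i$ is divisible by $\tau_{i-1}$. It vanishes at
$\theta_d$ by (\ref{eq:Lends}). Having $i$ distinct roots, it is zero.
In the same way $(L-\Yd)\eta_i$ has degree less than $i$ and vanishes at
$\theta_{d-i+2},\ldots,\theta_d$ and at $\theta_0$, so it is zero.
Finally, each of $L,Y,\Yd$ sends $1$ to $\theta^*_0$. Therefore $Y=L=\Yd$.
\end{proof}

\section{Remarks}

We close with three comments.

\medskip
\noindent
Suppose the conditions of Theorem \ref{thm:main} hold. The proof of Lemma
\ref{lem:reduce} identifies the matrices $G$ in (ii): they are the nonzero
multiples of the transition matrix defined by $\eta_j=\sum_iG_{ij}\tau_i$.
The scalar in (iii) is $\phi_1\cdots\phi_i/(\varphi_1\cdots\varphi_i)$, as one
sees from the leading coefficients. Both facts agree with
\cite[Sections 4, 10]{array}.

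\medskip
\noindent
We used PA2 only to define $f_i$ and $f^\Downarrow_i$. So the equivalence of
(i) and (ii) in Theorem \ref{thm:main} holds under PA1 alone, with some of the
$\varphi_j,\phi_j$ allowed to vanish.

\medskip
\noindent
The proof does not solve the recurrence PA5, and it never divides by an
integer or by $\vartheta_i$. For this reason the Racah, Bannai/Ito, and Orphan
arrays of \cite[Section 5]{array} need no separate treatment, and $\K$ need
not be extended.

\end{document}
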